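\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}
\title[Volume and Chern number inequalities]{Volume and Chern number inequalities for K\"ahler hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact K\"ahler manifold of dimension $n$ whose K\"ahler form has a primitive of norm at most $b$ on the universal covering. We prove that $\chi(M,K_M)\geq \Vol(M)/(4\pi b^2)^n$ and $(-1)^nc_n[M]\geq\Vol(M)/(2\pi b^2)^n$. This adds a volume term to each of P.~Li's Chern number inequalities for K\"ahler hyperbolic manifolds, with no further hypothesis. We also find the optimal range of twists by the K\"ahler class in which the coefficients of the $\chi_y$-genus keep their signs. Its endpoint gives $n$ inequalities, which are simultaneously equalities exactly when the metric is complex hyperbolic. The optimal volume term is obtained for surfaces, and for canonically polarized manifolds of dimension at most four. The proofs use a sharp twisted form of Gromov's spectral estimate and the interpolation of jets on an invariant random subset of the universal covering.
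\end{abstract}

\maketitle

\section{Introduction}
The background of this article is the following classical problem.

\begin{conjecture}[Hopf]
A closed Riemannian manifold $M$ of dimension $2n$ with negative sectional curvature satisfies $(-1)^n\chi(M)>0$.
\end{conjecture}

Gromov (\cite{Gr}) proved it for K\"ahler manifolds. He showed more generally that $(-1)^{n-p}\chi(M,\Omega^p)>0$ for $0\leq p\leq n$ whenever $M$ is \emph{K\"ahler hyperbolic}, that is, $M$ is compact and has a K\"ahler form with a bounded primitive on the universal covering. P.~Li (\cite[Thm 2.1]{Li}) combined this with the expansion of the $\chi_y$-genus at $y=-1$. He obtained $[\frac n2]+1$ Chern number inequalities, the first of which is
\begin{equation}\label{first}
(-1)^nc_n[M]\geq n+1.
\end{equation}
A compact ball quotient attains them if its Todd genus is $(-1)^n$.

These inequalities have since been extended, with the same lower bounds, to other classes of manifolds by Li--Ren (\cite{LR}) and Huang--Zhang (\cite{HZ}). Huang (\cite{Hu1}, \cite{Hu2}) allowed coefficients in a bundle of sufficiently small curvature, and improved (\ref{first}) for negatively curved K\"ahler manifolds carrying a suitable line bundle of this kind. Explicit forms of Gromov's spectral estimate were given by Cho--Choi--Lee (\cite{CCL}).

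Chern numbers are multiplied by the degree in a finite covering, whereas Li's lower bounds depend only on $n$. This suggests two questions. Do these Chern numbers grow at least linearly with the suitably normalized volume? Are there inequalities which are attained by \emph{all} compact ball quotients, and by nothing else?

\emph{The main purpose} of this article is to answer both questions affirmatively for all K\"ahler hyperbolic manifolds (Theorems \ref{thm1} and \ref{thm2}). We determine the best constant in the first question only in low dimensions (Theorem \ref{thm3}).

\section*{Outline of this article}
The results are stated in Section \ref{s2}. Section \ref{s3} recalls the twisted $\chi_y$-genus and the $L^2$-index theorem which computes it. Section \ref{s4} contains the basic estimate and its vanishing and non-vanishing consequences. The main results are proved in Section \ref{s5}.

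\section{Main results}\label{s2}
Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n\geq1$, with universal covering $\tM$ and fundamental group $\Gamma$. Objects on $M$ and their lifts are denoted by the same letter. We call $(M,\omega)$ K\"ahler hyperbolic if
$$b:=\inf\Big\{\sup_{\tM}|\beta|~:~\beta\text{ is a smooth real $1$-form on $\tM$ with }d\beta=\omega\Big\}$$
is finite (compare the modulus in \cite{CL}). By Stokes' theorem $b>0$ and $\Gamma$ is infinite. Put
$$\ell:=\frac{[\omega]}{4\pi b^2}\in H^2(M;\mathbb R),\qquad v:=\frac{\ell^n}{n!}=\frac{\Vol(M,\omega)}{(4\pi b^2)^n}.$$
Here and below, classes of top degree are evaluated on $[M]$. Neither $\ell$ nor $v$ changes when $\omega$ is rescaled, and $v$ is multiplicative in finite coverings. We write $K=c_1(K_M)$.

For $0\leq p\leq n$ and $t\in\mathbb R$ define
\begin{equation}\label{defP}
P_p(t):=(-1)^{n-p}\int_M\operatorname{ch}(\Omega^p)\,e^{t\ell}\operatorname{td}(M),\qquad h_p:=P_p(0).
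\end{equation}
Thus $h_p=(-1)^{n-p}\chi(M,\Omega^p)$ is an integer. The combinations of Chern numbers considered in \cite{Li} are
$$A_i:=\sum_{p=0}^n\binom p{2i}h_p,\qquad 0\leq i\leq[\tfrac n2].$$
For example,
$$A_0=(-1)^nc_n,\qquad A_1=\frac{(-1)^n}{12}\Big[\frac{n(3n-5)}2c_n+c_1c_{n-1}\Big].$$
In this notation Li's inequalities are $A_i\geq\binom{n+1}{2i+1}$. Our first result strengthens all of them.

\begin{theorem}\label{thm1}
Let $(M,\omega)$ be K\"ahler hyperbolic. Then
\begin{equation}\label{vol}
P_n(t)\geq(1+t)^n\,v\qquad\text{for all }t\geq-1.
\end{equation}
Moreover
\begin{equation}\label{vol2}
\chi(M,K_M)\geq\frac{\Vol(M,\omega)}{(4\pi b^2)^n},\qquad(-1)^nc_n\geq\frac{\Vol(M,\omega)}{(2\pi b^2)^n},
\end{equation}
and
\begin{equation}\label{vol3}
A_i\geq\binom{n+1}{2i+1}+\binom n{2i}\big(\lceil v\rceil-1\big),\qquad0\leq i\leq[\tfrac n2].
\end{equation}
\end{theorem}

No curvature bound, no bound on the injectivity radius and no assumption on $\Gamma$ enters these estimates. If the sectional curvature is at most $-1$, Rauch's comparison theorem shows that the radial primitive of $\omega$ has norm at most $\int_0^r\sinh s\,ds/\sinh r<1$ at distance $r$ from its center. Hence $b\leq1$, and we obtain

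\begin{corollary}
A compact K\"ahler manifold with sectional curvature at most $-1$ satisfies $\chi(M,K_M)\geq(4\pi)^{-n}\Vol(M)$.
\end{corollary}

We call $\omega$ \emph{complex hyperbolic} if its holomorphic sectional curvature is a negative constant, so that $M$ is a ball quotient with its standard metric up to scale. Our second result is optimal in every dimension.

\begin{theorem}\label{thm2}
Let $(M,\omega)$ be K\"ahler hyperbolic. Then $P_p(t)>0$ for $0\leq p\leq n$ and $-1<t<1$. Consequently
\begin{equation}\label{end}
P_p(1)\geq0,\qquad0\leq p\leq n-1,
\end{equation}
and
\begin{equation}\label{euler}
(-1)^nc_n\geq P_n(1)=\int_Me^{K+\ell}\operatorname{td}(M).
\end{equation}
Furthermore, the following are equivalent:
\begin{enumerate}
\item $\omega$ is complex hyperbolic;
\item equality holds in (\ref{euler});
\item equality holds in (\ref{end}) for all $p$;
\item equality holds in (\ref{end}) for $p=0$ or for $p=n-1$.
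\end{enumerate}
\end{theorem}

The case $t=0$ is Gromov's theorem. For surfaces, (\ref{end}) reads
$$c_1^2+c_2+6c_1\ell+6\ell^2\geq0,\qquad 5c_2-c_1^2\geq6\ell^2.$$
In low dimensions Theorem \ref{thm2} leads to the best possible volume term.

\begin{theorem}\label{thm3}
Let $(M,\omega)$ be K\"ahler hyperbolic. Assume that $n\leq2$, or that $n\leq4$ and $[\omega]$ is proportional to $K$. Then
\begin{equation}\label{sharp}
A_i\geq\binom{n+1}{2i+1}\ell^n,\qquad0\leq i\leq[\tfrac n2].
\end{equation}
For each $i$, equality holds if and only if $\omega$ is complex hyperbolic.
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item The two sides of (\ref{vol}) have the same leading coefficient, so $v$ cannot be replaced there by a larger number. At $t=0$, however, a ball quotient has $h_n=\ell^n=n!\,v$. We expect (\ref{sharp}) to hold for all K\"ahler hyperbolic manifolds, but we have not proved this.
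\item Theorem \ref{thm2} characterizes equality in the new inequalities. It does not decide whether equality in (\ref{first}) forces $M$ to be a ball quotient, a question raised in \cite[Remark 2.2]{Li}.
\end{enumerate}
\end{remark}

\section{The twisted $\chi_y$-genus and the $L^2$-index theorem}\label{s3}
\subsection{The polynomials $P_p$}
If $x_1,\ldots,x_n$ are the Chern roots of $M$, then
$$\sum_{p=0}^nP_p(t)(-y)^p=(-1)^n\int_Me^{t\ell}\prod_{j=1}^n\frac{x_j(1+ye^{-x_j})}{1-e^{-x_j}}.$$
Changing the signs of $\ell$ and the $x_j$, respectively putting $y=-1$, gives
\begin{equation}\label{sym}
P_p(t)=P_{n-p}(-t),\qquad\sum_{p=0}^nP_p(t)=(-1)^nc_n.
\end{equation}
The coefficient of $t^n$ in $P_p$ is $(-1)^{n-p}\binom npv$, which is not zero.

\begin{example}\label{ball}
Let $M$ be a compact ball quotient and $h=K/(n+1)$. Hirzebruch's proportionality principle (\cite[\S22.3]{Hi}) and Bott's formula for $\chi(\mathbb CP^n,\Omega^p(m))$ give
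\begin{equation}\label{bott}
(-1)^{n-p}\int_M\operatorname{ch}(\Omega^p)\,e^{th}\operatorname{td}(M)=h^n\prod_{p-n\leq j\leq p,\ j\neq0}\Big(1+\frac tj\Big).
\end{equation}
The form $\omega=\ii\partial\dbar\varphi$ with $\varphi=-\log(1-|z|^2)$ has class $2\pi h$. Its primitive $\frac{\ii}2(\dbar\varphi-\partial\varphi)$ has squared norm $|z|^2/2$, so $2b^2\leq1$ for this metric.
\end{example}

\subsection{The $L^2$-index theorem}
From now on, unless a specific metric is named, \emph{we rescale $\omega$ so that $2b^2=1$}. Then $\ell=[\omega]/2\pi$.

Fix a smooth bounded primitive $\beta_0$ of $\omega$. Let $\cL_t$ be the trivial Hermitian line bundle on $\tM$ with the connection $d-\ii\,t\beta_0$. Its curvature satisfies $\ii\Theta=t\omega$, so it is a holomorphic line bundle. Since $\gamma^*\beta_0-\beta_0$ is exact, each $\gamma\in\Gamma$ lifts to an automorphism of $\cL_t$ preserving the metric and the connection. The lift is unique up to a constant of modulus one.

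Let $\cH^{p,q}_t$ be the space of $\dbar$-harmonic $L^2$ forms of type $(p,q)$ with values in $\cL_t$, and let $\Pi$ be the orthogonal projection onto it. Fix a relatively compact Borel fundamental domain $F\subset\tM$. The von Neumann dimension
$$\dim_\Gamma\cH_t^{p,q}:=\Tr(1_F\,\Pi\,1_F)$$
is finite, and it vanishes only if $\cH^{p,q}_t=0$. Gromov's twisted version of Atiyah's $L^2$-index theorem (\cite[\S2.3]{Gr}; see also \cite[Ch. 8]{Ba}) states that
\begin{equation}\label{index}
\sum_{q=0}^n(-1)^q\dim_\Gamma\cH^{p,q}_t=(-1)^{n-p}P_p(t),\qquad t\in\mathbb R.
\end{equation}

\section{Vanishing and non-vanishing results}\label{s4}
\subsection{The basic estimate}
Let $E$ be a Hermitian holomorphic line bundle on $\tM$ with Chern connection $\partial+\dbar$. Put $D'=\partial+\partial^*$ and $D''=\dbar+\dbar^*$. For a smooth compactly supported $E$-valued $(p,q)$-form $u$, the Bochner--Kodaira--Nakano identity (\cite[Ch. VII]{De}) says that
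\begin{equation}\label{BKN}
\|D''u\|^2-\|D'u\|^2=\big([\ii\Theta(E),\Lambda]u,u\big).
\end{equation}
Recall also that $[\omega,\Lambda]u=(p+q-n)u$. As $\tM$ is complete, $D''$ is essentially self-adjoint, and lower bounds for $\|D''u\|$ extend from such forms to the whole domain.

To a real primitive $\beta$ of $\omega$ we attach the $(1,0)$-form $\alpha$ defined by
$$\beta=\tfrac{\ii}2(\bar\alpha-\alpha),\qquad\text{so that }|\alpha|^2=2|\beta|^2.$$
By our normalization, $\sup|\alpha|$ can be taken arbitrarily close to $1$. For a complex $1$-form $\eta$ put $\cl(\eta)=(\eta\wedge)+(\eta\wedge)^*$. Then $|\cl(\eta)u|=|\eta||u|$ pointwise.

The next lemma refines estimates of Donnelly--Fefferman (\cite{DF}) and Gromov (\cite{Gr}).

\begin{lemma}\label{basic}
For $u$ as above and every smooth primitive $\beta$,
\begin{equation}\label{linear}
\operatorname{Re}\big(D''u,\cl(\bar\alpha)u\big)+\operatorname{Re}\big(D'u,\cl(\alpha)u\big)=(p+q-n)\|u\|^2.
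\end{equation}
If $k:=|p+q-n|\geq1$ and $([\ii\Theta(E),\Lambda]u,u)\geq-sk\|u\|^2$ with $s\geq0$, then
\begin{equation}\label{gap}
\|D''u\|\geq\frac{k-s}2\,\|u\|.
\end{equation}
\end{lemma}

\begin{proof}
Add $-\ii\,\tau\beta=\frac\tau2(\bar\alpha-\alpha)$ to the connection, where $\tau\in\mathbb R$. The new connection is unitary, and $\ii$ times its curvature is the $(1,1)$-form $\ii\Theta(E)+\tau\omega$. So (\ref{BKN}) applies to it, with the operators $D''+\frac\tau2\cl(\bar\alpha)$ and $D'-\frac\tau2\cl(\alpha)$. The terms linear in $\tau$ give (\ref{linear}).

Let $\|u\|=1$. Letting $\sup|\alpha|\to1$ in (\ref{linear}) yields $\|D'u\|+\|D''u\|\geq k$. By (\ref{BKN}) we have $\|D'u\|^2-\|D''u\|^2\leq sk$, and hence $\|D'u\|-\|D''u\|\leq s$. Subtracting gives (\ref{gap}).
\end{proof}

\subsection{Non-vanishing}
The following argument is Gromov's.

\begin{lemma}\label{nonvan}
Fix $p$ and $t$. Suppose that, for every $q\neq n-p$, the operator $D''$ is bounded below by a positive constant on $\cL_t$-valued $(p,q)$-forms. Then $P_p(t)=\dim_\Gamma\cH_t^{p,n-p}>0$.
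\end{lemma}

\begin{proof}
The equality follows from (\ref{index}). Consider $D''$ as an operator from the $(p,q)$-forms with $q\not\equiv n-p\pmod 2$ to those of the other parity. It is bounded below, because $(D'')^2$ preserves degrees, and its cokernel is $\cH_t^{p,n-p}$. If this space were zero, the operator would have a bounded inverse. Replacing $t$ by $t'$ perturbs it by a bounded operator of norm $O(|t'-t|)$, so it would remain invertible for $t'$ near $t$. By (\ref{index}) the nonzero polynomial $P_p$ would vanish on an interval, which is absurd.
\end{proof}

For $E=\cL_t$, the right-hand side of (\ref{BKN}) is $t(p+q-n)\|u\|^2$. So we may take $s=|t|$ in Lemma \ref{basic}, and $s=0$ if $t(p+q-n)\geq0$. Write $\cH_t:=\cH_t^{n,0}$ for the space of $L^2$ holomorphic sections of $K_{\tM}\otimes\cL_t$. Lemma \ref{nonvan} now gives

\begin{proposition}\label{pos}
We have $P_p(t)>0$ for all $p$ and $|t|<1$, and $P_n(t)=\dim_\Gamma\cH_t>0$ for all $t>-1$.
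\end{proposition}

\begin{corollary}\label{slope}
$K\ell^{n-1}\geq(n+1)\ell^n$.
\end{corollary}

\begin{proof}
Put $\kappa=K\ell^{n-1}/\ell^n$ and give $K_M$ a metric with harmonic curvature form. This does not change which sections are square integrable. On sections of $E=K_{\tM}\otimes\cL_t$, viewed as $(0,0)$-forms, we have $[\ii\Theta(E),\Lambda]=-n(\kappa+t)$. If $\kappa+t<n$, Lemma \ref{basic} with $k=n$ gives $\cH_t=0$. Hence $\kappa+t\geq n$ for every $t>-1$.
\end{proof}

\subsection{Singular weights}
Let $c>0$. By a \emph{$c$-weight} we mean a function $\psi\not\equiv-\infty$ on $\tM$ which is bounded above and is a decreasing limit of smooth functions $\psi_\nu$ with $\ii\partial\dbar\psi_\nu\geq-c\,\omega$. No invariance under $\Gamma$ is required. The sum of a $c$-weight and a $c'$-weight is a $(c+c')$-weight.

\begin{lemma}\label{solve}
Let $\psi$ be a $c$-weight with $c<1+t$. Let $g$ be a $\dbar$-closed $\cL_t$-valued $(n,1)$-form with $\int|g|^2e^{-\psi}<\infty$. Then $g=\dbar u$ for some $u$ with $\int|u|^2e^{-\psi}<\infty$. In particular $u\in L^2$.
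\end{lemma}

\begin{proof}
Multiply the metric of $\cL_t$ by $e^{-\psi_\nu}$. Then $\ii\Theta\geq(t-c)\omega$, so (\ref{gap}) holds on $(n,1)$-forms with $k=1$ and $s=\max(0,c-t)<1$. H\"ormander's duality argument (\cite[Ch. VIII]{De}) gives $u_\nu$ with $\dbar u_\nu=g$ and
$$\int|u_\nu|^2e^{-\psi_\nu}\leq\frac4{(1-s)^2}\int|g|^2e^{-\psi}.$$
Take a weak limit in $L^2_{\rm loc}$ and apply monotone convergence.
\end{proof}

Fix $C>0$ with $-C\omega\leq\ii\Theta(K_M)\leq C\omega$, and let $m\geq C$. For a nonzero closed subspace $\cE\subset\cH_m$ with orthonormal basis $(s_j)$, let $B_\cE=\sum|s_j|^2$ be its Bergman function. Then
\begin{equation}\label{weight}
\frac c{m+C}\log B_\cE\quad\text{is a $c$-weight.}
\end{equation}
Indeed, $B_\cE$ is smooth and is dominated by the $\Gamma$-invariant function $B_{\cH_m}$, hence bounded. Locally $B_\cE=e^{-\phi}\sum|f_j|^2$, with $f_j$ holomorphic and $0\leq\ii\partial\dbar\phi\leq(m+C)\omega$. So $\log(B_\cE+1/\nu)+\phi$ is plurisubharmonic, and this provides the approximation.

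\begin{lemma}\label{pole}
For all $x\in\tM$ and $\varepsilon,N>0$ there is an $\varepsilon$-weight $\psi_x$ which is smooth on a punctured neighborhood of $x$ and satisfies $\psi_x\leq N\log|z-x|^2+O(1)$ in local coordinates near $x$.
\end{lemma}

\begin{proof}
Fix $m\geq C$ so large that $\cH_m$ has no base point. This is possible by H\"ormander's theorem with cut-off logarithmic weights, whose Hessians are uniformly bounded below since $M$ is compact. By invariance $B_{\cH_m}$ has a positive lower bound.

Let $\cE\subset\cH_m$ consist of the sections vanishing at $x$ to order at least $N(m+C)/\varepsilon$. It has finite codimension, so $B_{\cH_m}-B_\cE$ is a finite sum of terms $|s|^2$ with $s\in\cH_m$. Each of these tends to zero at infinity, by the mean value inequality. Thus the base locus of $\cE$ is a compact analytic set, and in particular $\cE\neq0$. This set is finite because $\omega$ is exact on $\tM$. Take $\psi_x=\frac\varepsilon{m+C}\log B_\cE$.
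\end{proof}

\section{Proofs of main results}\label{s5}
\subsection{Proof of Theorem \ref{thm1}}
We shall show that $\cH_t$ interpolates jets of high order on a sparse random set. Constructing adjoint $L^2$ sections on coverings from singular weights is a method of Koll\'ar and Takayama (\cite{Ko}, \cite{Ta}). Comparing a density with a von Neumann dimension is familiar from the theory of Bergman spaces (see \cite{Jo}). We do it by the mass transport principle (\cite{BLPS}).

Let $0<\delta<1$. For each $\gamma\in\Gamma$ choose a point $z_\gamma\in\gamma F$ uniformly with respect to volume, and retain it with probability $\delta$. All these choices are independent. Let $\Sigma$ be the set of retained points. Its law is $\Gamma$-invariant, and it is ergodic since $\Gamma$ is infinite.

Let $J^k_z$ be the space of $k$-jets at $z$ of holomorphic sections of $K_{\tM}\otimes\cL_t$, with the Hermitian norm given by covariant derivatives. It has dimension $\binom{k+n}n$. Each $\gamma F$ contains at most one point of $\Sigma$, so by Cauchy's estimates the jet map
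$$T_{t,k}:\cH_t\longrightarrow\bigoplus_{z\in\Sigma}J_z^k$$
into the Hilbert direct sum is bounded.

\begin{lemma}\label{transport}
Let $t>-1$.
\begin{enumerate}
\item If $P_n(t)>\delta\binom{k+n}n$, then $\ker T_{t,k}\neq0$ almost surely.
\item If $T_{t,k}$ has dense range almost surely, then $P_n(t)\geq\delta\binom{k+n}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $T=T_{t,k}$ by zero on the orthogonal complement of $\cH_t$ in $L^2$. Let $Q$ be the partial isometry in its polar decomposition. It is the strong limit of $T(T^*T+\varepsilon)^{-1/2}$ as $\varepsilon\to0$, so it depends measurably and equivariantly on $\Sigma$. On both source and target, let $1_\gamma$ be multiplication by the indicator function of $\gamma F$. The ambiguity in the lift of $\gamma$ does not affect Hilbert--Schmidt norms, so invariance gives
$$\mathbb E\|1_\gamma Q1_e\|_{HS}^2=\mathbb E\|1_eQ1_{\gamma^{-1}}\|^2_{HS}.$$
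Summing over $\gamma$, we obtain
$$\mathbb E\Tr(1_eQ^*Q1_e)=\mathbb E\Tr(1_eQQ^*1_e).$$
The left-hand side is at most $\dim_\Gamma\cH_t=P_n(t)$, with equality if $T$ is almost surely injective. The right-hand side is at most $\delta\binom{k+n}n$, with equality if $T$ almost surely has dense range. This proves (2). It also proves (1), since injectivity of $T$ is an invariant event and so has probability $0$ or $1$.
\end{proof}

We now prove (\ref{vol}). By continuity we may assume $t>-1$. Fix $0<c<1+t$, an integer $k\geq0$ with $(k+n)^n>c^n\ell^n$, and
\begin{equation}\label{delta}
0<\delta<\frac{c^n\ell^n}{(k+n)^n}.
\end{equation}
We claim that $T_{t,k}$ has dense range almost surely.

Put $r=\lfloor(k+n)(m+C)/c\rfloor$. As $m\to\infty$,
$$P_n(m)\sim\ell^n\frac{m^n}{n!},\qquad\delta\binom{r+n}n\sim\frac{\delta(k+n)^n}{c^n}\cdot\frac{m^n}{n!}.$$
By (\ref{delta}) and Lemma \ref{transport}(1), we can fix $m\geq C$ such that $\ker T_{m,r}\neq0$ almost surely.

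For $\gamma\in\Gamma$ let $\cE_\gamma\subset\cH_m$ consist of the sections whose $r$-jets vanish on $\Sigma\setminus\gamma F$. It contains $\ker T_{m,r}$, so almost surely its base locus has measure zero. Moreover $\cE_\gamma$ is independent of $z_\gamma$. By Fubini's theorem, almost surely
$$B_{\cE_\gamma}(z_\gamma)>0\qquad\text{for all }\gamma\in\Gamma.$$

Fix such an outcome and a point $x=z_\gamma\in\Sigma$. Take $\psi_x$ from Lemma \ref{pole} with $N=k+n$ and $c+\varepsilon<1+t$, and put
$$\psi=\frac c{m+C}\log B_{\cE_\gamma}+\psi_x.$$
By (\ref{weight}) this is a $(c+\varepsilon)$-weight. It is smooth on a punctured neighborhood of $x$. Since $c(r+1)/(m+C)\geq k+n$, we have
\begin{equation}\label{poles}
\psi\leq(k+n)\log|z-y|^2+O(1)\qquad\text{near every }y\in\Sigma.
\end{equation}

Let $f$ be a holomorphic section of $K_{\tM}\otimes\cL_t$ near $x$. Let $\rho$ be a cut-off function equal to $1$ near $x$, with support so small that $f$ is defined on it and $\psi$ is smooth on it away from $x$. Lemma \ref{solve} gives $u\in L^2$ with $\dbar u=\dbar(\rho f)$ and $\int|u|^2e^{-\psi}<\infty$. The section $u$ is holomorphic near each point of $\Sigma$, and (\ref{poles}) forces its $k$-jet to vanish there. Hence $\rho f-u\in\cH_t$ has the $k$-jet of $f$ at $x$ and zero $k$-jet at all other points of $\Sigma$. Thus the range of $T_{t,k}$ contains every summand $J^k_x$, which proves the claim.

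Lemma \ref{transport}(2) now gives $P_n(t)\geq\delta\binom{k+n}n$ for every $\delta$ satisfying (\ref{delta}). Therefore
$$P_n(t)\geq c^n\ell^n\binom{k+n}n(k+n)^{-n}.$$
Letting $k\to\infty$ and then $c\to1+t$ proves (\ref{vol}).

The case $t=0$ is the first inequality in (\ref{vol2}). Proposition \ref{pos} gives $P_p(1)\geq0$ for all $p$, so $(-1)^nc_n\geq P_n(1)\geq2^nv$ by (\ref{sym}). This is the second one. Finally, the integers $h_p$ satisfy $h_p\geq1$ and $h_n\geq\lceil v\rceil$. Since $\sum_p\binom p{2i}=\binom{n+1}{2i+1}$, we obtain (\ref{vol3}). \qed

\subsection{Proof of Theorem \ref{thm2}}
The inequalities and the equivalence of (2) and (3) follow from Proposition \ref{pos} and (\ref{sym}). Clearly (3) implies (4).

Assume (1), and scale $\omega$ as in Example \ref{ball}, so that $h=2b^2\ell$ with $2b^2\leq1$. By (\ref{bott}), $P_p(2b^2)=0$ for all $p<n$. Proposition \ref{pos} then forces $2b^2=1$. This proves (3), and it also shows that
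\begin{equation}\label{ballvalues}
K=(n+1)\ell,\qquad h_0=\cdots=h_n=\ell^n\qquad\text{if $\omega$ is complex hyperbolic.}
\end{equation}

It remains to show that (4) implies (1). So let $P_p(1)=0$ with $p\in\{0,n-1\}$. We extract a limit from almost harmonic forms; see \cite{BC} for a related use of almost harmonic spinors in Riemannian geometry.

\medskip
\emph{Step 1: a form for which the basic estimate is an equality.}
By Lemma \ref{basic}, $D''$ is bounded below on $\cL_1$-valued $(p,q)$-forms if $p+q>n$ or $p+q\leq n-2$. By Lemma \ref{nonvan} it is therefore not bounded below when $p+q=n-1$. Choose smooth compactly supported forms $u_j$ of this type with $\|u_j\|=1$ and $\|D''u_j\|\to0$. Choose smooth primitives $\beta_j$ with $\sup|\alpha_j|\to1$. By (\ref{BKN}) and (\ref{linear}),
$$\|D'u_j\|\to1,\qquad\operatorname{Re}(D'u_j,\cl(\alpha_j)u_j)\to-1.$$
In particular $\int|D'u_j||u_j|\to1$. It follows that the functions
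$$e_j=|D''u_j|^2+|D'u_j+\cl(\alpha_j)u_j|^2+\big(|D'u_j|-|u_j|\big)^2$$
satisfy $\int e_j\leq\varepsilon_j$ for some positive numbers $\varepsilon_j\to0$.

Choose $w:\Gamma\to(0,1)$ with $\sum w=1$. The inequality
$$\sum_{\gamma'\in\Gamma}w(\gamma')\int_{\gamma\gamma'F}\big(|u_j|^2+e_j/\varepsilon_j\big)<3\int_{\gamma F}|u_j|^2$$
holds after summation over $\gamma$, and hence for some $\gamma=\gamma_j$. Pull back $u_j$ and $\beta_j$ by $\gamma_j$, and rescale $u_j$ so that $\int_F|u_j|^2=1$. Then $(u_j)$ is bounded in $L^2_{\rm loc}$ and $e_j\to0$ in $L^1_{\rm loc}$.

By ellipticity of $D''$ and Rellich's lemma, a subsequence of $(u_j)$ converges strongly in $H^1_{\rm loc}$ to a form $u\neq0$. We may also assume that $\beta_j$ converges weak-$*$ in $L^\infty$ to a form $\beta$. Then $d\beta=\omega$ as currents, and
\begin{equation}\label{limit}
D''u=0,\qquad D'u=-\cl(\alpha)u,\qquad|D'u|=|u|.
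\end{equation}
The form $u$ is smooth. The open set $U=\{u\neq0\}$ is dense, by unique continuation for the Dirac operator $D''$. On $U$ the real-linear map $\eta\mapsto\cl(\eta)u$ is injective. So (\ref{limit}) shows that $\alpha$ is smooth on $U$ and that $|\alpha|=1$ there. From now on we work on $U$.

If $p=0$, then $\bar u$ is an $\cL_{-1}$-valued $(n-1,0)$-form with $D'\bar u=0$ and $D''\bar u=-\cl(\bar\alpha)\bar u$. Add $\bar\alpha-\alpha$ to the connection of $\cL_{-1}$ over $U$. The new connection has $\ii\Theta=\omega$, and $\bar u$ satisfies (\ref{limit}) with respect to it. So in both cases we may assume that $u$ has type $(n-1,0)$.

\medskip
\emph{Step 2: a vector field.}
Below, $Y$ and $Z$ are vectors of type $(1,0)$, and $\omega(Y,\bar Z)=\ii\langle Y,Z\rangle$. Define a unit vector field $V$ of type $(1,0)$ by $\alpha(Y)=\langle Y,V\rangle$. Then $(\alpha\wedge)^*=\iota_V$ and $\iota_V\omega=\ii\,\bar\alpha$.

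Since $\dbar u=0$ and $\Lambda u=0$, the K\"ahler identities give $\partial^*u=0$. Hence $\iota_Vu=0$ by (\ref{limit}). The $(n,0)$-form $\sigma:=\alpha\wedge u=-\partial u$ therefore satisfies $u=\iota_V\sigma$, $|\sigma|=|u|$, and
$$\dbar\sigma=-\Theta\wedge u=\ii\,\omega\wedge\iota_V\sigma=\bar\alpha\wedge\sigma.$$
Thus $\nabla_{\bar Z}\sigma=\langle V,Z\rangle\sigma$. Together with $\nabla_{\bar Z}u=0$ this gives the first of the equations
\begin{equation}\label{V}
\nabla_{\bar Z}V=-\langle V,Z\rangle V,\qquad\nabla_YV=Y+SY.
\end{equation}
The second one defines an endomorphism $S$ of $T^{1,0}U$. The equation $d\beta=\omega$ says that $\langle\nabla_YV,Z\rangle+\langle Y,\nabla_ZV\rangle=2\langle Y,Z\rangle$, so $S^*=-S$. Differentiating $|V|^2=1$ gives $\langle SY,V\rangle=0$, so $SV=0$.

Let $\xi=V+\bar V$. We have
$$-\sigma=\partial(\iota_V\sigma)=\nabla_V\sigma+(n+\operatorname{tr}S)\sigma,\qquad\nabla_{\bar V}\sigma=\sigma.$$
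As $\operatorname{tr}S$ is imaginary, $\xi|u|^2=-2n|u|^2$. Hence an integral curve of $\xi$ cannot reach the zero set of $u$ in finite time. Since $\xi$ has constant length and $\tM$ is complete, \emph{the flow of $\xi$ on $U$ exists for all real times}. Consequently a bounded tensor $T$ on $U$ with $\nabla_\xi T=-2T$ must vanish, for otherwise its norm would grow exponentially in negative time.

\medskip
\emph{Step 3: the curvature.}
Let $R$ be the curvature tensor of $\omega$, which is bounded. Differentiating (\ref{V}) gives
\begin{equation}\label{curv}
R(Y,\bar Z)V=-\langle Y+SY,Z\rangle V-\langle V,Z\rangle(Y+SY)-(\nabla_{\bar Z}S)Y.
\end{equation}
From $\langle SY,V\rangle=0$ we get $\langle(\nabla_{\bar Z}S)Y,V\rangle=-\langle SY,Z+SZ\rangle$. Therefore
$$\langle R(Y,\bar Y)V,V\rangle=|SY|^2-|Y|^2-|\langle Y,V\rangle|^2,$$
and so $S$ is bounded. Since $R$ has type $(1,1)$,
$$(\nabla_VS)Y=(\nabla_YS)V=-S\nabla_YV=-(S+S^2)Y.$$
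Taking adjoints gives $\nabla_{\bar V}S=-S+S^2$. Thus $\nabla_\xi S=-2S$, and $S=0$ by Step 2.

Let $R_0(Y,\bar Z)Y'=-\langle Y,Z\rangle Y'-\langle Y',Z\rangle Y$. This is a parallel K\"ahler curvature tensor of constant negative holomorphic sectional curvature. Put $W=R-R_0$. Now (\ref{curv}) reads $W(Y,\bar Z)V=0$, or equivalently $W(V,\bar Z)=0$. The second Bianchi identity and $\nabla_YV=Y$ give
$$(\nabla_VW)(Y,\bar Z)=(\nabla_YW)(V,\bar Z)=-W(Y,\bar Z).$$
As $W$ is a real tensor, we also have $\nabla_{\bar V}W=-W$. So $\nabla_\xi W=-2W$, and $W=0$ on $U$ by Step 2. Since $U$ is dense, $\omega$ is complex hyperbolic. \qed

\subsection{Proof of Theorem \ref{thm3}}
If $\omega$ is complex hyperbolic, equality holds in (\ref{sharp}) by (\ref{ballvalues}). By Theorem \ref{thm2}, it remains to prove (\ref{sharp}) and to show that equality forces $P_0(1)=0$. Note that $h_n=h_0$ occurs in every $A_i$ with a positive coefficient. Put $\kappa=K\ell^{n-1}/\ell^n$, so that $\kappa\geq n+1$ by Corollary \ref{slope}. The identities below come from expanding (\ref{defP}).

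If $n=1$, then $h_0=h_1=\ell+P_0(1)$. If $n=2$, then
$$h_0=h_2=\frac{\kappa-1}2\,\ell^2+P_0(1),\qquad h_1=\ell^2+P_1(1).$$
In both cases the assertions follow from (\ref{end}).

For $n=3,4$ we have $K=\kappa\ell$. So $K_M$ is ample, and Yau's inequality (\cite{Ya}) gives
$$c_2\ell^{n-2}=\Big(\frac{n\kappa^2}{2(n+1)}+d\Big)\ell^n\qquad\text{with }d\geq0.$$

If $n=3$, then
$$h_0=h_3=\frac{Kc_2}{24}=\Big(\frac{\kappa^3}{64}+\frac{\kappa d}{24}\Big)\ell^3,\qquad h_1=h_2=\frac\kappa4\,\ell^3+\frac{P_1(1)+P_2(1)}2.$$
All of these are at least $\ell^3$. Equality in (\ref{sharp}) forces $\kappa=4$ and $d=0$, and then
$$P_0(1)=h_0-\tfrac1{12}(K^2+c_2)\ell+\tfrac14K\ell^2-\tfrac16\ell^3=0.$$

If $n=4$, then $\kappa\geq5$ and
\begin{align*}
h_0=h_4&=\tfrac{\kappa-1}{24}\big(c_2\ell^2-(\kappa-1)\ell^4\big)+P_0(1)\geq\big(1+\tfrac d6\big)\ell^4+P_0(1),\\
h_1=h_3&=\tfrac16\big((K^2-2c_2)\ell^2+\ell^4\big)+\tfrac12\big(P_1(1)+P_3(1)\big)\geq\big(1-\tfrac d3\big)\ell^4,\\
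h_2&=\tfrac14\big((3c_2-K^2)\ell^2-\ell^4\big)+P_2(1)\geq\big(1+\tfrac{3d}4\big)\ell^4.
\end{align*}
Therefore
\begin{align*}
A_0&=2h_0+2h_1+h_2\geq\big(5+\tfrac{5d}{12}\big)\ell^4+2P_0(1),\\
A_1&=6h_0+3h_1+h_2\geq\big(10+\tfrac{3d}4\big)\ell^4+6P_0(1),\\
A_2&=h_0\geq\big(1+\tfrac d6\big)\ell^4+P_0(1).
\end{align*}
This gives (\ref{sharp}), and equality for any $i$ forces $P_0(1)=0$. \qed

\end{document}
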